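# A Tannakian interpretation of the infinitesimal braid Lie algebras in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enriquez and Etingof constructed an explicit fibre functor on unipotent connections on the configuration space of a complex elliptic curve, and identified its group with $\exp\hat{\mathfrak t}_{1,n}$. We extend their theorem to curves of every genus $g\ge1$, with or without punctures, over every field of characteristic zero. The universal vector extension is replaced by a torsor under a free pro-unipotent group, and integrals over $A$-cycles are replaced by residues of Fox derivatives. In particular, Enriquez's higher genus KZB connection has an algebraic model over any field of definition of the curve. For $g\ge2$ there is an obstruction, absent in genus one. We show that it can always be removed, and we classify the ways of removing it.

## 1. Introduction

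### 1.1. Setting

Let $C$ be a smooth projective geometrically connected curve of genus $g\geq1$ over a field $k$ of characteristic zero. Fix $n\ge1$, $m\ge0$, and distinct points $z_{n+1},\dots,z_{n+m}\in C(k)$. Let $z_1,\dots,z_n$ be the coordinates of $X=C^n$. Call the indices $i\le n$ *moving* and the others *fixed*. For $i\ne j$, not both fixed, let $D_{ij}=\{z_i=z_j\}$. Put
$$D=\bigcup D_{ij},\qquad Y=X\setminus D.$$
Thus $Y$ is the configuration space of $n$ points on the $m$-punctured curve. Let $\mathrm{Un}(Y)$ be the tensor category of integrable connections on $Y$ that are iterated extensions of $(\mathcal O,d)$.

Let $H$ have a symplectic basis $x_a,y_a$ ($1\le a\le g$), with $\langle x_a,y_b\rangle=\delta_{ab}$. The Lie algebra $\mathfrak t=\mathfrak t_{g,n,m}$ has generators $v^i$ (linear in $v\in H$, with $i$ moving) and $t_{ij}=t_{ji}$ (one for each $D_{ij}$). The following relations are imposed for distinct indices, whenever all the symbols are defined:

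- (R1) $[v^i,w^j]=\langle v,w\rangle t_{ij}$;
- (R2) $\sum_a[x_a^i,y_a^i]+\sum_{j\ne i}t_{ij}=0$;
- (R3) $[v^l,t_{ij}]=0$ and $[v^i+v^j,t_{ij}]=0$;
- (R4) $[t_{ij},t_{lp}]=0$ and $[t_{ij},t_{il}+t_{jl}]=0$.

For $m=0$ this is the usual $\mathfrak t_{g,n}$. In that case the second half of (R3) follows by applying $\operatorname{ad}v^j$ to (R2), and (R4) then follows from (R1) and (R3).

We use two gradings. The *weight* of $v^i$ is 1 and that of $t_{ij}$ is 2. The *level* of $x_a^i$ is 0 and that of $y_a^i,t_{ij}$ is 1. A hat denotes completion by weight.

### 1.2. Previous results

Deligne [D2, §12] showed that global sections of the canonical extension form a fibre functor when the compactification has $H^1(\mathcal O)=0$. This covers genus zero.

For $g=1$, $m=0$, $k=\mathbb C$, Enriquez and Etingof [EE] constructed a fibre functor from the universal vector extension $E^\#$, following a suggestion of Deligne. They identified its group with $\exp\hat{\mathfrak t}_{1,n}$, and the comparison isomorphism with the monodromy of the KZB connection of [CEE]. For $g=n=1$, Luo [L] developed the algebraic theory over a field of characteristic zero. Fonseca and Matthes [FM] developed it over general bases, with torsion punctures.

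In every genus, Bezrukavnikov [B] identified the Malcev Lie algebra of the pure braid group with $\hat{\mathfrak t}_{g,n}$ using minimal models. Enriquez [E] realised this isomorphism by a flat connection, made more explicit by Enriquez and Zerbini [EZ]. D'Hoker and Schlotterer [DS] constructed a non-holomorphic counterpart, allowing punctures. These higher genus connections are transcendental: they are defined using cycles or harmonic analysis on a Riemann surface. To my knowledge, no higher genus version of the theorem of [EE] was known.

### 1.3. New results

Let $\mathfrak n$ be a free pronilpotent Lie algebra of rank $g$, and $N=\exp\mathfrak n$. A *coordinate system* is a family $x=(x_1,\dots,x_g)$ of free topological generators of $\mathfrak n$. It identifies $\mathfrak n^n$ with the level zero part of $\hat{\mathfrak t}$.

Call a right $N$-torsor $P\to C$ *universal* if the class of $P/[N,N]$ in $H^1(C,\mathcal O)\otimes\mathfrak n^{\rm ab}$ is a nondegenerate tensor. To construct one, take an affine cover $C=U_0\cup U_1$ and functions $e_a$ on $U_0\cap U_1$ representing a basis of $H^1(C,\mathcal O)$, and glue by $\exp(\sum e_ax_a)$. In genus one, $E^\#$ is universal.

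Fix a universal $P$ and lifts $\tilde z_j\in P(k)$ of the punctures. Write $\pi:P^n\to X$.

In §5 we attach to each coordinate system an explicit *defect* $c(x)$, depending only on $(C,P,x)$. Call $x$ *balanced* if $c(x)=0$. A *marking* is a pair $(x,\eta)$ consisting of a balanced coordinate system and an algebraic connection form $\eta$ on $P$.

**Theorem A.**

1. *Each $\mathcal E\in\mathrm{Un}(Y)$ has a canonical extension to a vector bundle $\bar{\mathcal E}$ on $X$, and*
$$F(\mathcal E)=H^0(P^n,\pi^*\bar{\mathcal E})$$
*is a fibre functor. Evaluation at a lift $\tilde z$ of $z\in Y(k)$ identifies $F$ with the fibre functor at $z$.*
2. *Markings exist over $k$.*
3. *A marking determines, for all $n$ and $m$ at once, a flat algebraic $\hat{\mathfrak t}$-valued form*
$$\omega=\sum_{i=1}^n\eta^{(i)}-\theta$$
*on $\pi^{-1}(Y)$. Here $\theta$ is the unique logarithmic form with residues $t_{ij}$ and algebraic periods $y_a^i$ (§4). The connection $d+\omega$ gives a tensor equivalence from finite-dimensional nilpotent $\mathfrak t$-modules to $\mathrm{Un}(Y)$, under which $F$ is the forgetful functor. It therefore gives an isomorphism over $k$*
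$$\exp\hat{\mathfrak t}\;\simeq\;\mathrm{Aut}^\otimes(F).$$
4. *For $k=\mathbb C$, the composite $\exp\hat{\mathfrak t}\simeq\mathrm{Aut}^\otimes(F)\simeq\pi_1(Y,z)^{\rm un}_{\mathbb C}$ is inverse to the completed monodromy of this connection. For $m=0$, a choice of $A$-cycles gives a marking whose connection is that of [E]. For $g=1$, $m=0$, one recovers the functor and the isomorphism of [EE].*

**Corollary.** *If $k\subset\mathbb C$, the form of Enriquez's connection on $P^n_{\mathbb C}$ is the image of a form defined over $k$ under an automorphism of $\hat{\mathfrak t}_{g,n}\hat\otimes\mathbb C$.*

The second theorem describes what changes for $g\ge2$. Let $A=k\langle\langle x_1,\dots,x_g\rangle\rangle$ be the completed enveloping algebra of $\mathfrak n$, with counit $\varepsilon$ and antipode $w\mapsto w^*$. Define the Fox derivatives by
$$w=\varepsilon(w)+\sum_ax_a\,\partial_aw.$$
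Write $|w|$ for the class of $w$ in the completed space of cyclic words. Let $\mathrm{Der}^+$ consist of the derivations $u$ of $\mathfrak n$ for which each $u_a=u(x_a)$ has order at least 2. Put $\operatorname{div}u=\sum_a|\partial_au_a|$.

**Theorem B.**

1. *The form $\omega$ is defined for every coordinate system $x$ and every connection $\eta$. For $n\ge2$, it is flat if and only if $x$ is balanced.*
2. *Starting from one balanced system, the balanced systems are exactly those obtained by a linear change of coordinates followed by a change $e^u$, where $u\in\mathrm{Der}^+$ and*
$$\operatorname{div}u-(\operatorname{div}u)^*\quad\text{has no terms of degree}\ \ge2.$$
*Every system is balanced if $g=1$. Unbalanced systems exist if $g\ge2$.*
3. *Let $m=0$. As $o$ varies in $C$, the groups of the fibre functors $\mathcal E\mapsto\bar{\mathcal E}|_{(o,\dots,o)}$ form a constant group scheme over $C$ if and only if $g=1$.*

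The functor of [EE] is canonically the functor in B(3) at the origin of $E$. Thus for $g\ge2$ no identification with $\exp\hat{\mathfrak t}$ can depend algebraically on the pointed curve alone, and some auxiliary choice is necessary.

We treat a fixed curve, not the moduli directions. The existence of balanced coordinates uses one analytic computation (Lemma 9), after which they are found by linear algebra over $k$.

Several ideas have earlier sources. The group $N$ is Nori's unipotent fundamental group [N]. Lemma 3 follows Deligne's argument as presented in [EE]. Proving flatness by restriction to diagonals and a freeness property follows [E]. The degree-by-degree descent is modelled on Drinfeld's [Dr], and the divergence is a variant of that in [AT].

## 2. A freeness lemma

For moving $i$, let $\mathfrak f_i\subset\mathfrak t$ be the subalgebra generated by the $v^i$ and the $t_{ij}$. By (R1), (R3) and (R4), it is an ideal. For $w\in A$, write $w^{(i)}$ for its action through the $i$-th factor of $\mathfrak n^n$.

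**Lemma 1.** *Suppose $n+m\ge2$. Then $\mathfrak f_i$ is free on the $x_a^i$, the $y_a^i$, and all but one of the $t_{ij}$. Moreover:*

(a) *If $w_a\in\hat{\mathfrak f}_i$ have level $d\ge1$ and $\sum_a[x_a^i,w_a]=0$, then all $w_a$ vanish.*

(b) *The map $w\mapsto w^{(i)}t_{ij}$ is injective on $A$, and $[t_{ij},w^{(i)}t_{ij}]=0$ only for $w\in k$.*

*Proof.* Freeness is well known; we include a proof. Using the map $\mathfrak t_{g,n,m}\to\mathfrak t_{g,n+m,0}$, we may assume $m=0$ and $i=1$.

Let $\mathfrak l$ be generated by $H$ and $t_2,\dots,t_n$, with the single relation $\sum[x_a,y_a]+\sum t_j=0$. It is free of rank at least 2. Let $v^1,t_{1j}$ act on $\mathfrak l$ as $\operatorname{ad}v,\operatorname{ad}t_j$. For $j,l\ge2$ and $w\in H$, define
$$v^j:\ w\mapsto\langle v,w\rangle t_j,\quad t_j\mapsto[t_j,v];\qquad\quad t_{jl}:\ t_j\mapsto[t_j,t_l],\quad t_l\mapsto[t_l,t_j],$$
with all other generators sent to zero. These derivations kill the relation, because $v=\sum_a(\langle v,y_a\rangle x_a-\langle v,x_a\rangle y_a)$.

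Relation (R1) and the first half of (R3) are immediate on generators. For (R2) with $j\geq 2$, the derivation $\sum_a[x_a^j,y_a^j]+\sum_{l\ne1,j}t_{jl}$ sends $w$ to $[w,t_j]$ and $t_l$ to $[t_l,t_j]$ for $l\ne j$. It therefore equals $-\operatorname{ad}t_j$, as required.

Thus $\mathfrak t$ acts on $\mathfrak l$. The composite $\mathfrak l\to\mathfrak f_1\to\operatorname{Der}\mathfrak l$ is $\operatorname{ad}$, which is injective. Hence $\mathfrak l\simeq\mathfrak f_1$.

By Lazard elimination, the positive level part of $\mathfrak f_i$ is the free Lie algebra on its level one part $M$, and $M$ is a free $k\langle x\rangle$-module. The level $d$ part embeds in $M^{\otimes d}$, which is free since $k\langle x\rangle$ is a Hopf algebra. In a free module, $\sum x_aw_a=0$ forces all $w_a=0$. This proves (a). Part (b) holds because $t_{ij}\neq0$ in $M$ and the level two part is $\Lambda^2M$. ∎

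## 3. The torsor and the canonical extension

For a finite-dimensional representation $W$ of $N^n$, let $W_P$ be the associated bundle on $X$. Its sections are functions $f$ on $P^n$ with $f(\tilde zh)=h^{-1}f(\tilde z)$. Each construction involving $W$ uses only a finite-dimensional quotient of $N$, so $P$ can be replaced by a smooth variety. Completed graded modules are treated as inverse limits of their weight truncations.

**Lemma 2.**

(a) *We have $H^0(P^n,\mathcal O)=k$. The functor $W\mapsto W_P$ is a tensor equivalence onto unipotent vector bundles on $X$.*

(b) *Over an algebraically closed field, the pair $(P,N)$ is unique up to isomorphism.*

(c) *$P$ admits an algebraic connection.*

*Proof.* (a) The exact functor $W\mapsto W_P$ extends to unions of finite-dimensional representations. It induces maps $H^q(N^n,W)\to H^q(X,W_P)$.

Take $n=1$. For $W=k$ these maps are bijective: in degree 1 by universality, and in degrees at least 2 because both sides vanish. The five lemma and direct limits give bijectivity for all $W$. Taking $W=\mathcal O(N)$ gives $H^*(P,\mathcal O)=k$.

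By the Künneth formula, $H^*(P^n,\mathcal O)=k$. So for every $n$ the maps are bijective on injective representations, and hence on all representations. Degree 0 gives full faithfulness. Degree 1 gives essential surjectivity, by induction on the rank.

(b) Choose a point of $P$ above $o\in C$. By (a) and Tannaka duality, it identifies $(P,N)$ with the Tannakian torsor and group of unipotent bundles on $C$, based at $o$.

(c) Let $\mathfrak n_r$ be a nonzero lower central series quotient of $\mathfrak n$. The Atiyah class of the corresponding torsor lies in $H^1(C,\Omega^1\otimes(\mathfrak n_r)_P)$. By Serre duality and (a), this space maps isomorphically to $H^1(C,\Omega^1)\otimes\mathfrak n^{\rm ab}$. There the class comes from $d:H^1(\mathcal O)\to H^1(\Omega^1)$, which is zero.

The connections at each stage therefore form a nonempty finite-dimensional affine space. Their inverse limit is nonempty by the Mittag-Leffler condition. ∎

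Let $f_{ij}$ be local equations of the $D_{ij}$, depending only on $z_i,z_j$. Inside the sheaf of rational forms, put
$$\Omega^1\langle D\rangle=\Omega^1_X+\sum\mathcal O_X\,d\log f_{ij}.$$
Let $\mathrm{Un}(X,D)$ be the category of vector bundles with an integrable connection $V\to\Omega^1\langle D\rangle\otimes V$ that are iterated extensions of $(\mathcal O_X,d)$.

**Lemma 3.** *Restriction $\mathrm{Un}(X,D)\to\mathrm{Un}(Y)$ is a tensor equivalence.*

*Proof.* Choose a resolution $\psi:X'\to X$, an isomorphism over $Y$, whose boundary $D'$ has simple normal crossings. The complex $\Omega^\bullet_{X'}(\log D')$ computes $H^*_{\rm dR}(Y)$ [D1]. By the five lemma, the same holds with coefficients in a unipotent logarithmic connection. Degrees 0 and 1 show that restriction of such connections to $Y$ is an equivalence.

Similarly, $R\psi_*\mathcal O=\mathcal O$ shows that $\psi^*$ is an equivalence on unipotent bundles. By the projection formula, it remains to prove
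$$\psi_*\Omega^1_{X'}(\log D')=\Omega^1\langle D\rangle.$$
The inclusion $\supset$ is clear. Conversely, a local section $\alpha$ of the left side has a regular residue on the strict transform of $D_{ij}$. This descends to the smooth variety $D_{ij}$, and extends locally to a function $r_{ij}$ on $X$. Then $\alpha-\sum r_{ij}\,d\log f_{ij}$ is regular in codimension one, hence regular. ∎

Let $\mathcal E\mapsto\bar{\mathcal E}$ be the inverse equivalence. If $\bar{\mathcal E}=W_P$, then $\pi^*\bar{\mathcal E}=W\otimes\mathcal O$ and $F(\mathcal E)=W$. This proves A(1).

## 4. Algebraic periods

Fix a coordinate system $x$. In §§4–5 we may assume that $k$ is algebraically closed. The constructions are canonical and commute with field extension, so they descend by Galois invariance.

### 4.1. One variable

Let $W$ be a representation of $N$. Let $p_1,\dots,p_r\in C$ be distinct points with lifts $\tilde p_j\in P$, and let
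$$\alpha\in H^0\big(C,\Omega^1(\textstyle\sum p_j)\otimes W_P\big).$$
The lifts make its residues into vectors $r_j\in W$.

Choose a section $s$ of $P$ over a nonempty affine open set $U$. Near each $q\in C$, choose a section $s_q$, subject to $s_{p_j}(p_j)=\tilde p_j$. Write $s=s_q\gamma_q$. The expressions of $\alpha$ in these trivialisations satisfy $\alpha_{s_q}=\gamma_q\alpha_s$. Define the *periods*
$$\operatorname{per}_a\alpha=-\sum_{q\in C}\operatorname{Res}_q\big(\partial_a\gamma_q\cdot\alpha_s\big)\in W.\tag{1}$$

For group elements, $\partial_a(\gamma\gamma')=(\partial_a\gamma)\gamma'+\partial_a\gamma'$. Replacing $s$ by $sh$ therefore changes the sum by the total residue of the rational form $(\partial_ah)h^{-1}\alpha_s$, which is zero. Replacing $s_q$ by $s_qh^{-1}$ changes the sum by $\operatorname{Res}_q(\partial_ah\cdot\alpha_{s_q})$. So (1) depends only on the lifts, and replacing $\tilde p_j$ by $\tilde p_jh^{-1}$ has the effect
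$$r_j\mapsto hr_j,\qquad \operatorname{per}_a\alpha\mapsto\operatorname{per}_a\alpha-(\partial_ah)r_j.\tag{2}$$

If $U$ contains all the $p_j$, and $s(p_j)=\tilde p_j\gamma_j$, then
$$\operatorname{per}_a\alpha=-\sum_{q\notin U}\operatorname{Res}_q(\partial_a\gamma_q\cdot\alpha_s)-\sum_j(\partial_a\gamma_j)\gamma_j^{-1}r_j.\tag{3}$$
This expression is regular in families. It remains so when poles collide, provided the individual residues remain regular.

**Lemma 4.** *Periods and residues give an isomorphism, natural in $W$,*
$$H^0\big(C,\Omega^1(\textstyle\sum p_j)\otimes W_P\big)\simeq\big\{(y_a,r_j)\in W^{g+r}:\ \sum x_ay_a+\sum r_j=0\big\}.$$
*Its inverse depends regularly on the $\tilde p_j$, as long as the $p_j$ are distinct.*

*Proof.* The relation follows from $\sum x_a\partial_a\gamma_q=\gamma_q-1$ and the residue theorem.

Suppose $r\ge1$. Both sides are exact in $W$; for the left side, use $H^1(\Omega^1(\sum p_j))=0$. So we may take $W=k$. Then all residues with sum zero occur. On regular forms, (1) is up to sign the Serre pairing with the class of $P/[N,N]$, and this pairing is nondegenerate. This proves bijectivity.

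The vanishing of $H^1$ also shows that the left sides form a vector bundle as the points vary. By (3), our map is an isomorphism of bundles. The case $r=0$ follows from $r=1$ by requiring the residue to vanish. ∎

In particular, if the periods and residues lie in a submodule, the form takes values in that submodule.

### 4.2. Several variables

Now let $W$ be a representation of $N^n$. A *logarithmic form* is a global section $\alpha$ of $\Omega^1\langle D\rangle\otimes W_P$. Write $\alpha_i$ for its $dz_i$-component.

**Proposition 5.** *The periods $y_a^i$ of $\alpha_i$ and its residues $t_{ij}$ at $\tilde z_j$ are independent of the other variables, and $t_{ij}=t_{ji}$. They give a bijection, natural in $W$, between logarithmic forms and families of vectors in $W$ satisfying:*

- (L1) $x_a^{(l)}t_{ij}=0$ *for moving $l\ne i,j$, and* $(x_a^{(i)}+x_a^{(j)})t_{ij}=0$ *for moving $i,j$;*
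- (L2) $x_b^{(j)}y_a^i=\delta_{ab}t_{ij}$ *for moving $i\ne j$;*
- (L3) $\sum_ax_a^{(i)}y_a^i+\sum_{j\ne i}t_{ij}=0$.

We call these vectors the *data* of $\alpha$.

*Proof.* Over $D_{ij}\simeq C^{n-1}$, the locus $\tilde z_i=\tilde z_j$ is a reduction of the torsor $P^n$ to $P^{n-1}$. The residue along $D_{ij}$ is an equivariant regular function on this locus. By Lemma 2(a) it is a constant $t_{ij}$, and equivariance is (L1).

By (3), $\operatorname{per}_a\alpha_i$ extends to a regular function of the other variables on all of $P^{n-1}$. So it is a constant $y_a^i$. Lemma 4 gives (L3), and shows that the data determine $\alpha$.

By (2), equivariance in the variable $\tilde z_j$ gives
$$y_a^i=h^{(j)}\big(y_a^i-(\partial_ah)^{(i)}t_{ij}\big)\qquad(h\in N).\tag{4}$$
Differentiating at $h=1$ gives (L2).

Conversely, take vectors satisfying (L1)–(L3). Where the $z_j$ with $j\ne i$ are distinct, define $\alpha_i$ by Lemma 4. Relations (L1) and (L2) imply, by checking on words,
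$$w^{(j)}t_{ij}=(w^*)^{(i)}t_{ij},\qquad (w^*)^{(j)}y_a^i=\varepsilon(w)y_a^i-(\partial_aw)^{(i)}t_{ij}.\tag{5}$$
Taking $w=h$ gives (4). By (2) and uniqueness in Lemma 4, $\alpha_i$ is equivariant under every factor of $N^n$.

To locate its poles, choose an auxiliary point $o$ with a lift $\tilde o$. Write
$$\alpha_i=\alpha_{i0}+\sum_{j\ne i}\alpha_{ij}.$$
Here $\alpha_{i0}$ has periods $y_a^i$ and a pole only at $o$. The form $\alpha_{ij}$ has zero periods and residues $t_{ij},-t_{ij}$ at $\tilde z_j,\tilde o$. It involves only $\tilde z_i$ and $\tilde z_j$, and varies regularly for $z_j\ne o$.

Since $o$ is arbitrary, $\alpha_i$ has at most simple poles along the $D_{ij}$, and no other poles. Put $\alpha=\sum\alpha_i$. Extend the sections $t_{ij}$ of $W_P|_{D_{ij}}$ to local sections $\tilde t_{ij}$ on $X$. Then $\alpha-\sum\tilde t_{ij}\,d\log f_{ij}$ is regular in codimension one, hence regular. So $\alpha$ is logarithmic. ∎

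The following consequence of (L1), (L2) and Lemma 4 will be used twice.

**(S)** *If $i,j$ are moving and $t_{ij}=0$, then $\alpha_i$ is independent of $\tilde z_j$ and takes values in the invariants of the $j$-th factor of $N^n$.*

## 5. Flatness

Let $T$ be the level one part of $\hat{\mathfrak t}$. It is the completed $\mathfrak n^n$-module with generators $y_a^i,t_{ij}$ and relations (L1)–(L3). Define $\theta$ to be the $T$-valued logarithmic form whose data are these generators. Every logarithmic form is the image of $\theta$ under a module map.

By Lemma 4, $\theta_i$ takes values in $\hat{\mathfrak f}_i$. Lemmas 1(a) and 4 also give a vanishing principle.

**(V)** *Suppose $n+m\ge2$, and let $W$ be the level $d\ge1$ part of $\hat{\mathfrak f}_i$, with $N$ acting through the $i$-th factor. Then $H^0(C,\Omega^1\otimes W_P)=0$.*

A connection $\eta$ on $P$ induces a product connection $\nabla^\eta$ on each $W_P$ over $X$. It is flat because $C$ is a curve.

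**Proposition 6.** *For every $\eta$, every logarithmic form is $\nabla^\eta$-closed.*

*Proof.* It suffices to treat $\theta$, with $n\ge2$. By (L1), the section $t_{ij}$ is horizontal on $D_{ij}$. Thus $\nabla^\eta\tilde t_{ij}$ is a sum of multiples of $f_{ij}$ and $df_{ij}$. Hence $\nabla^\eta\tilde t_{ij}\wedge d\log f_{ij}$ is regular, and so is $\nabla^\eta\theta$.

By (S), the $dz_i\wedge dz_j$-component of $\nabla^\eta\theta$ vanishes modulo the submodule $A^{(i)}t_{ij}$. It therefore takes values in $\hat{\mathfrak f}_i$. Regarded as a form in $z_i$, it vanishes by (V). ∎

For $n\ge2$ and a logarithmic form $\alpha$, put
$$\rho_{ij}\alpha=(\alpha-\tilde t_{ij}\,d\log f_{ij})|_{D_{ij}}\pmod{t_{ij}}.$$
This is a logarithmic form on $D_{ij}\simeq C^{n-1}$, with values in the $N^{n-1}$-module $W/kt_{ij}$. It is well defined. Indeed, changing $\tilde t_{ij}$ adds a multiple of $df_{ij}$, which restricts to zero, and changing $f_{ij}$ adds a multiple of $t_{ij}$.

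**Lemma 7.** *There is a unique $c(x)=(c_a)\in(A/k)^g$, depending only on $(C,P,x)$, such that for all $n\geq2$, $m$, $W$ and $\alpha$, the data of $\rho_{ij}\alpha$ are:*

- *$y_a^l$ and $t_{lp}$, for $l,p\notin\{i,j\}$;*
- *$t_{il}+t_{jl}$, between the merged point and $l$, unless both are fixed;*
- *$y_a^i+y_a^j+c_a^{(i)}t_{ij}$, as the periods in the merged variable, if $i,j$ are both moving.*

*Proof.* The residues are read from the local expression of $\alpha$. The periods in $z_l$ are obtained by specialising (3) to $\tilde z_i=\tilde z_j$.

For the last item, fix all variables except $\tilde z_i,\tilde z_j$. This reduces us to $n=2$ with additional punctures. By naturality we may take $\alpha=\theta$.

Modulo $A^{(1)}t_{12}$, property (S) shows that $\theta_1$ and $\theta_2$ are forms in one variable. Each takes values in a submodule on which the other factor of $N^2$ acts trivially. Their restrictions to the diagonal therefore have periods $y_a^1$ and $y_a^2$. Consequently,
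$$\operatorname{per}_a(\rho_{12}\theta)=y_a^1+y_a^2+c_a^{(1)}t_{12}\pmod{kt_{12}}\tag{6}$$
for some $c_a\in A/k$, unique by Lemma 1(b).

Killing the residues at the punctures maps $\theta$ to the corresponding form for $m=0$. By Lemma 1(b) again, $c_a$ is independent of the punctures. ∎

Equation (6), with $n=2$ and $m=0$, is the definition of the defect used in §1.3.

**Proposition 8.**

(a) *For $n\ge2$, we have $[\theta,\theta]=0$ in $\hat{\mathfrak t}$ if and only if $x$ is balanced.*

(b) *Let $x$ be balanced. Let $\alpha$ be an $\operatorname{End}W$-valued logarithmic form, strictly triangular for an $N^n$-stable full flag of $W$. Then $\alpha\wedge\alpha=0$ if and only if the operators $x_a^{(i)}$ and the data of $\alpha$ define a representation of $\mathfrak t$.*

*Proof.* Let $\alpha$ be either form, with $n\ge2$. At the generic point of $D_{ij}$, write $\alpha=\tilde t_{ij}\,d\log f_{ij}+\alpha'$ with $\alpha'$ regular. Then
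$$[\alpha,\alpha]=2\,d\log f_{ij}\wedge[\tilde t_{ij},\alpha']+[\alpha',\alpha'].$$
This is regular there exactly when $[t_{ij},\rho_{ij}\alpha]=0$. By Proposition 5, this means that $t_{ij}$ commutes with all the data in Lemma 7. If $c=0$, these conditions are precisely the level two relations in (R3) and (R4).

(a) If $c=0$, it follows that $[\theta,\theta]$ is regular on $X$. Its component $[\theta_i,\theta_j]$ takes values in the ideal $\hat{\mathfrak f}_i$, so it vanishes by (V). Conversely, $[\theta,\theta]=0$ implies $[t_{12},c_a^{(1)}t_{12}]=0$. Lemma 1(b) then gives $c=0$.

(b) The relations of level at most one hold by Proposition 5. For $n=1$ there are no others, so assume $n\ge2$. If the data define a representation, then $\alpha\wedge\alpha=0$ by (a).

Conversely, suppose $\alpha\wedge\alpha=0$. By the first paragraph, $W$ is a nilpotent module over the Lie algebra $\mathfrak t'$ defined by all the relations except $[y_a^i,y_b^j]=0$. Let $J=\ker(\mathfrak t'\to\mathfrak t)$. This ideal is generated in weight 2, so its part of weight at least 3 is $[\mathfrak t',J]$.

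Compute $[\theta_i,\theta_j]$ in $\hat{\mathfrak t}'$. Its values lie in $\hat J$ by (a), and they act as zero on $W$. Its weight 2 part is
$$\sum_{a,b}\varphi_a(z_i)\wedge\varphi_b(z_j)\,[y_a^i,y_b^j],$$
where $(\varphi_a)$ is the basis of $H^0(C,\Omega^1)$ dual to the periods. The scalar two-forms here are linearly independent. Hence each $[y_a^i,y_b^j]$ acts on $W$ as an element of $[\mathfrak t',J]$.

The images $\mathfrak j\subset\mathfrak g$ of $J\subset\mathfrak t'$ in $\operatorname{End}W$ thus satisfy $\mathfrak j=[\mathfrak g,\mathfrak j]$. Since $\mathfrak g$ is nilpotent, $\mathfrak j=0$. ∎

The curvature of $\nabla^\eta-\theta$ is $-\nabla^\eta\theta+\frac12[\theta,\theta]$. Propositions 6 and 8(a) therefore prove B(1).

## 6. Balanced coordinates

In this section, $n=2$, $m=0$ and $t=t_{12}$.

### 6.1. Existence over $\mathbb C$

Let $\Gamma_1,\dots,\Gamma_g$ be disjoint oriented simple closed curves on $C(\mathbb C)$, with connected complement $C^\circ$. Take the trivial flat $N$-torsor on $C^\circ$, with horizontal section $\sigma$. Glue it across $\Gamma_a$ by $\sigma_-=\sigma_+e^{x_a}$, where $+$ and $-$ denote the left and right sides.

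By GAGA on finite-dimensional quotients, this gives an algebraic torsor with connection. It is universal, because the $\Gamma_a$-periods identify $H^0(C,\Omega^1)$ with $\mathbb C^g$. By Lemma 2(b), we may regard it as $P$, equipped with a particular coordinate system and connection.

**Lemma 9.** *This coordinate system is balanced.*

*Proof.* Put $\beta(\xi)=\xi/(e^\xi-1)$. Let $\alpha$ be a form as in §4.1, with poles in $C^\circ$ lifted by $\sigma$. In (1), choose $U$ containing all the $\Gamma_b$, and use the analytic section $\sigma$ as $s_q$. Write $s=\sigma\gamma$. Along $\Gamma_b$ we have $\gamma_+=e^{x_b}\gamma_-$, so
$$\partial_a\gamma_+-\partial_a\gamma_-=\delta_{ab}\,\beta(x_a)^{-1}\gamma_-.$$
The residue theorem on $C^\circ$ gives
$$-\frac1{2\pi\mathrm i}\oint_{\Gamma_a}\alpha_{\sigma_-}=\beta(x_a)\operatorname{per}_a\alpha.\tag{7}$$

In the trivialisation $\sigma\times\sigma$, the form $\theta$ is closed by Proposition 6. Modulo the line $\mathbb Ct$, it is holomorphic on $C^\circ\times C^\circ$, and its restriction to the diagonal is $\rho_{12}\theta$.

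Push $\Gamma_a$ slightly to the right, to a loop $\Gamma\subset C^\circ$. Choose $p\in C^\circ$ outside the annulus between the two loops. The diagonal copy of $\Gamma$ is homologous in $C^\circ\times C^\circ$ to $\Gamma\times p+p\times\Gamma$. Writing $\xi_i=x_a^{(i)}$, equation (7) gives
$$\beta(\xi_1+\xi_2)\operatorname{per}_a(\rho_{12}\theta)\equiv\beta(\xi_1)y_a^1+\beta(\xi_2)y_a^2\pmod{\mathbb Ct}.\tag{8}$$

The commuting operators $\xi_1,\xi_2$ satisfy $\xi_2y_a^1=\xi_1y_a^2=t$ and $(\xi_1+\xi_2)t=0$. For $r\ge1$ it follows that
$$(\xi_1+\xi_2)^r(y_a^1+y_a^2)-\xi_1^ry_a^1-\xi_2^ry_a^2=\big(\xi_1^{r-1}+(-\xi_1)^{r-1}\big)t.$$
The right side is zero for even $r$, and is $2t$ for $r=1$. Since $\beta(\xi)+\xi/2$ is even, the right side of (8) is congruent to $\beta(\xi_1+\xi_2)(y_a^1+y_a^2)$. The operator $\beta(\xi_1+\xi_2)$ is invertible on $T/\mathbb Ct$, so $c_a=0$. ∎

### 6.2. Changing coordinates

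Let $\Delta$ be the coproduct of $A$. Extend the adjoint action of $\mathfrak n$ on $A$ to an algebra map $\operatorname{ad}:A\to\operatorname{End}A$. Define $\kappa_a:A\to A$ by
$$(\Delta w-w^{(1)})y_a^1=\kappa_a(w)^{(1)}t.$$
By (5) and Lemma 1(b), this is well defined and satisfies
$$\kappa_a(1)=0,\qquad\kappa_a(fw)=[f,\kappa_a(w)]+w\,\partial_af\quad(f\in\mathfrak n).\tag{9}$$

Let $x'$ be another coordinate system, and put $J_{ba}=\partial'_bx_a$. Then $\partial'_b=\sum_aJ_{ba}\partial_a$, so $\operatorname{per}'_b=\sum_aJ_{ba}\operatorname{per}_a$. Apply this to $\theta_1$, $\theta_2$ and $\rho_{12}\theta$. Lemma 7 and (5) give
$$c_b(x')=\sum_a\Big(\operatorname{ad}(J_{ba})c_a(x)+\kappa_a(J_{ba})+\kappa_a(J_{ba})^*\Big).\tag{10}$$
In particular, linear changes of coordinates preserve balancedness.

For $u\in\mathrm{Der}^+$, define $L(u)\in(A/k)^g$ by
$$L(u)_b=\sum_a\big(\kappa_a(\partial_bu_a)+\kappa_a(\partial_bu_a)^*\big).$$
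The linear map $L$ is defined over $\mathbb Q$. It takes derivations whose components have degree $d+2$ to elements of degree $d$.

Regard $u$ as a tuple of Lie series in abstract letters. Define coordinate systems $x(\tau)$ by $x=e^{\tau u}(x(\tau))$. Let $c(\tau)$ be $c(x(\tau))$, written as a series in $x(\tau)$. By (10), its coefficients are polynomials in $\tau$. Applying (10) to $x(\tau)$ and $x(\tau+\epsilon)$ gives
$$\dot c=Bc+L(u),\qquad (Bc)_b=u(c_b)+\sum_a\operatorname{ad}(\partial_bu_a)c_a.$$
The operator $B$ strictly raises degree. Therefore
$$c(1)=e^Bc(0)+\frac{e^B-1}{B}L(u).\tag{11}$$

### 6.3. Proof of A(2)

Connections exist by Lemma 2(c). Let $x$ be a coordinate system over $k$ with $c(x)\ne0$, and let $c_{[d]}$ be the lowest-degree part of $c(x)$. We claim that $c_{[d]}$ lies in the image of $L$.

The triple $(C,P,x)$ is defined over a countable subfield of $k$, which embeds in $\mathbb C$. The claim is the solvability of a finite linear system, so it may be checked over $\mathbb C$. By Lemma 9 and a linear change, there is a balanced system over $\mathbb C$ with the same image in $\mathfrak n^{\rm ab}$ as $x$. The two systems differ by some $e^u$. Equation (11), with $c(0)=0$, shows that $c_{[d]}$ is the lowest-degree part of $L(u)$. Since $L$ is graded, the claim follows.

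Choose $u'$ over $k$, with components of degree $d+2$, such that $L(u')=-c_{[d]}$. By (11), changing $x$ by $e^{u'}$ makes the defect vanish through degree $d$. It changes $x$ only in degrees at least $d+2$.

Iterating gives a convergent sequence of coordinate systems over $k$. By (10), the defect depends continuously on the coordinates, so the limit is balanced. ∎

### 6.4. Proof of B(2)

Every automorphism of $\mathfrak n$ is a linear automorphism followed by some $e^u$. By (11), the change $e^u$ takes a balanced system to a balanced system exactly when $L(u)=0$. It remains to compute $L$.

For a cyclic word $\Phi$, define its cyclic derivative $\delta_b\Phi$ by requiring the first variation of $\Phi$ under $x_b\mapsto x_b+\zeta$ to be $|\zeta\,\delta_b\Phi|$, where $\zeta$ is a new letter. We claim that
$$\kappa_a(\partial_bf)=-\delta_b|\partial_af|\qquad(f\in\mathfrak n).\tag{12}$$

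Take $f$ to be a Lie monomial. We have $\partial_a[f_1,f_2]=(\partial_af_1)f_2-(\partial_af_2)f_1$. Thus each occurrence of $x_a$ contributes to $\partial_af$ the signed product of the sub-brackets attached along its path to the root. Both sides of (12) are therefore sums over ordered pairs of distinct occurrences, one of $x_b$ and one of $x_a$.

Fix such a pair. Let $[f_1,f_2]$ be the smallest sub-bracket containing both occurrences. By antisymmetry, assume that the occurrence of $x_b$ lies in $f_1$. Let $\lambda,\mu$ be the contributions of the two occurrences to $\partial_bf_1,\partial_af_2$. Their contributions to $\partial_bf$ and $\partial_af$ are $\lambda f_2\nu$ and $-\mu f_1\nu$, with a common factor $\nu$.

By (9), the pair contributes $\operatorname{ad}(\lambda)(\nu\mu)$ to the left side of (12). Replacing the occurrence of $x_b$ by $\zeta$ turns $f_1$ into $\operatorname{ad}(\lambda^*)\zeta$, and
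$$|\mu\,(\operatorname{ad}(\lambda^*)\zeta)\,\nu|=|\zeta\operatorname{ad}(\lambda)(\nu\mu)|.$$
So the pair makes the same contribution to the right side. This proves (12).

Since $\delta_b(\Phi^*)=-(\delta_b\Phi)^*$, we obtain
$$L(u)_b=-\delta_b\big(\operatorname{div}u-(\operatorname{div}u)^*\big)\pmod k.$$
Euler's identity $\sum_b|x_b\delta_b\Phi|=(\deg\Phi)\Phi$ now gives the stated criterion.

For $g=1$, we have $\mathrm{Der}^+=0$, so all systems are balanced. For $g\ge2$, take $u_1=(\operatorname{ad}x_2)^3x_1$ and $u_a=0$ for $a>1$. Then
$$\operatorname{div}u-(\operatorname{div}u)^*=-2|x_2^3|\ne0,$$
so $e^u$ takes every balanced system to an unbalanced one. ∎

## 7. Completion of the proofs

**Proof of A(3).** By Lemmas 2 and 3, an object of $\mathrm{Un}(Y)$ is the same as a representation $W$ of $N^n$ with a unipotent integrable connection
$$\nabla^\eta-\alpha$$
on $W_P$, where $\alpha$ is an $\operatorname{End}W$-valued logarithmic form.

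Unipotence means that $\alpha$ is strictly triangular for some $N^n$-stable full flag. By Proposition 5, this is equivalent to the same condition on its data. By Proposition 6, integrability means $\alpha\wedge\alpha=0$. By Propositions 5 and 8(b), these objects are exactly the nilpotent $\mathfrak t$-modules, with $\alpha$ the image of $\theta$. The pullback of the connection to $P^n$ is $d+\omega$.

Morphisms are the $N^n$-maps that intertwine the forms. By naturality in Proposition 5, these are the maps that intertwine the data. The tensor product has form $\alpha\otimes1+1\otimes\alpha'$, whose data are those of the tensor product module. Finally, $F$ sends the object to $W$. Tannaka duality gives $\mathrm{Aut}^\otimes(F)\simeq\exp\hat{\mathfrak t}$. ∎

**Proof of A(4).** The form $\omega$ defines a flat connection on $P^n\times_{N^n}\exp\hat{\mathfrak t}$ over $Y$. Using $\tilde z$, let $\mu:\pi_1(Y,z)\to\exp\hat{\mathfrak t}$ be its monodromy. The connection attached to a module $W$ has monodromy representation $\mu^*W$. Thus the equivalence of A(3), followed by the Riemann–Hilbert equivalence [D1], is $\mu^*$. This proves the first assertion.

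Take $m=0$ and the marking of §6.1. In the flat trivialisation, $\theta_i$ has monodromy $e^{\operatorname{ad}x_a^i}$ and residues $t_{ij}$. By (7), its normalised $A$-periods are
$$\frac{\operatorname{ad}x_a^i}{e^{\operatorname{ad}x_a^i}-1}(y_a^i).$$
These are the conditions defining Enriquez's form in [E, §4.2], with integrals normalised as on the left side of (7).

For $g=1$, take $P=E^\#$. Then $F$ is the functor of [EE]. Take $\eta=x\,\underline{dc}$, where $\underline{dc}$ is their invariant form. Their connection form is
$$\sum_ix^i\underline{dc}_i+\sum_iy^i\underline{dp}_i-\sum_{i<j,\ r\ge0}(\operatorname{ad}x^i)^r(t_{ij})\,\omega^r_{ij}.$$
Write it as $\sum\eta^{(i)}-\theta'$. The form $\theta'$ vanishes on vertical vectors, and flatness makes it equivariant. Its $i$-th component takes values in $\hat{\mathfrak f}_i$ and has simple poles with residues $t_{ij}$ at $\tilde z_i=\tilde z_j$. For $n\ge2$, (V) gives $\theta'=\theta$. The case $n=1$ follows by forgetting a point. ∎

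**Proof of the Corollary.** Take a marking over $k$, extended to $\mathbb C$, and the marking of §6.1. They give forms $\omega_1,\omega_2$ and isomorphisms $\phi_1,\phi_2$ from $\hat{\mathfrak t}\hat\otimes\mathbb C$ to $\operatorname{Lie}\mathrm{Aut}^\otimes(F)$.

Both $\phi_1(\omega_1)$ and $\phi_2(\omega_2)$ act on every $F(\mathcal E)$ as the connection form in the trivialisation $\pi^*\bar{\mathcal E}=F(\mathcal E)\otimes\mathcal O$. Hence $\omega_2=\phi_2^{-1}\phi_1(\omega_1)$. ∎

**Proof of B(3).** By A(3), the Lie algebra of the group scheme in question is the bundle on $C$ associated with $P$ and the adjoint action of the diagonal $N\subset N^n$ on $\hat{\mathfrak t}$.

If $g=1$, then $\sum_ix^i$ is central by (R1) and (R2). The action is trivial, so the group scheme is constant.

Conversely, if the group scheme is constant, the quotient of its Lie algebra by the third term of the lower central series is a trivial bundle. By Lemma 2(a), $N$ then acts trivially on $\mathfrak t$ modulo weight at least 3. For $g\ge2$ this is false, because
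$$\Big[\sum_ix_1^i,\,x_2^1\Big]=[x_1^1,x_2^1]$$
is a nonzero element of weight 2. ∎
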